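\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=22mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\la}{\lambda}
\numberwithin{equation}{section}

\title{Well-posedness and series representation for nonlocal and \\ multipoint boundary value problems for linear evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the nonlocal conditions under which a linear evolution PDE with constant coefficients, of any order $n\geq2$ on a finite interval, is well posed, and we solve every well-posed problem by an explicit contour integral. For multipoint conditions, the criterion splits into an algebraic condition at the two endpoints and a logarithmic bound on the real parts of the eigenvalues. For parabolic equations the first condition suffices.

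For dispersive equations with monomial symbol we give a finite algebraic test, exact for rational and for generic interior points. No such test is valid for all points: we exhibit an Airy problem whose well-posedness is a Diophantine property of an interior point. Finally, under homogeneous conditions, the solution of every well-posed problem is the sum of its eigenfunction series at all positive times.
\end{abstract}

\section{Introduction}

When the data of a model are measured inside the spatial domain, boundary conditions give way to \emph{nonlocal} conditions. These may prescribe a weighted average of the solution~\cite{MS}. They may also be \emph{multipoint} conditions, which tie the solution at the ends of an interval to its values at finitely many interior points~\cite{BIS}.

Pelloni and Smith~\cite{PS} adapted the Fokas transform method to multipoint problems. Assuming that a unique solution exists, they represented it by contour integrals whose integrands satisfy a linear system, and they solved that system for orders $2$ and $3$. For the heat equation, they gave sufficient conditions for the result to depend only on the data. They left two questions open: which multipoint conditions give well-posed problems, and when can the integrals be replaced by a series?

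Miller and Smith~\cite{MS} then proved existence and uniqueness for the heat equation with a Neumann condition and a weighted average. Normatov and Smith~\cite{NS} represented the solution, assumed to exist, of a similar problem for the Airy equation. Aitzhan, Bhandari and Smith~\cite{ABS} obtained representations for multipoint and interface problems of any order, under assumptions on the spatial operator. For two-point problems with monomial symbol, Pelloni~\cite{Pel} decided the well-posedness of simple uncoupled conditions, and Smith~\cite{Smi} gave a criterion in terms of the decay of ratios of spectral functions. To our knowledge, neither question of~\cite{PS} has been answered.

\medskip
We answer both, for the PDE
\begin{equation}\label{pde}
q_t+\omega(-i\partial_x)q=0,\qquad x\in(0,1),\quad t>0.
\end{equation}
Here $\omega(\la)=a\la^n+\cdots$ is any polynomial with $n\geq2$ and $|a|=1$ whose real part is bounded below on $\R$. Thus $\Re a\geq0$, with equality if $n$ is odd. A model case is given by the conditions of~\cite{BIS},
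\begin{equation}\label{three}
q(0,t)-c_0q(\tfrac12,t)=g_1(t),\qquad q(1,t)-c_1q(\tfrac12,t)=g_2(t).
\end{equation}
They turn out to be well posed for the heat equation always, and for the linear Schr\"odinger equation exactly when $c_0+c_1\in[-2,2]$. To state the general result, let
\[
\Omega_A=\{z\in\C:\Re z\geq A\log(2+|\Im z|)\}.
\]

\begin{thm}\label{main}
Consider problem~\eqref{problem} with arbitrary nonlocal conditions, and let $\Delta$ be the $n\times n$ determinant~\eqref{Delta}.
\begin{enumerate}
\item[(a)] Solutions are unique if and only if $\Delta\not\equiv0$.
\item[(b)] The problem is well posed if and only if
\begin{itemize}
\item[(L)] there are $A,N$ such that $|\Delta(z^{1/n})|\geq|z|^{-N}$ for all $z\in\Omega_A$.
\end{itemize}
If (L) holds, the solution is given by~\eqref{rep}. If (L) fails, there are smooth compatible data for which no solution exists on any time interval.
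\item[(c)] For multipoint conditions, (L) is equivalent to the following two conditions together:
\begin{itemize}
\item[(E)] the endpoint determinant $\delta$, defined by~\eqref{delta}, is not identically zero;
\item[(Z)] some $\Omega_A$ contains no eigenvalue.
\end{itemize}
If $\Re a>0$, then (E) alone is equivalent to (L).
\item[(d)] If the problem is well posed and the nonlocal conditions are homogeneous, then, for every $t>0$, the solution is the sum of its series in eigenfunctions and associated functions, with terms grouped as in theorem~\ref{series}.
\end{enumerate}
\end{thm}

One would like to replace (Z) by a finite test on the coefficients. For $\omega=\pm i\la^n$, theorem~\ref{test} provides such a test for rational and for generic interior points. Theorem~\ref{dio} shows that none can be valid for all points, and that the logarithm in (Z) is optimal.

Several of our tools have a history. Logarithmic regions and regularised Laplace inversion come from the theory of distribution and integrated semigroups~\cite{Cha,AEK}, and the uniqueness argument is a variant of Lyubich's~\cite{Lyu}. Condition (E) is a one-sided form of Stone regularity~\cite{Sto}; for sufficient conditions of this kind in second order parabolic problems, see~\cite{DM}. Part~(d) uses the contour argument of Abel--Lidskii summation~\cite{Lid}, which was applied to separated two-point conditions in~\cite{KS}. Zero-free polydiscs are familiar from delay equations~\cite{HV}, and Diophantine thresholds from the spectra of quantum graphs~\cite{ET}.

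Section~2 states the problem. Section~3 proves parts (a) and (b) of theorem~\ref{main}, and section~4 proves part~(c). Section~5 treats dispersive equations and examples, and section~6 proves part~(d). The technical lemmata are proved in the appendices.

\section{Formulation of the problem}

Let $L=\omega(-i\partial_x)$, and let $B:C^{n-1}[0,1]\to\C^n$ be any bounded linear map. We study the \emph{initial-nonlocal value problem}
\begin{equation}\label{problem}
q_t+Lq=0,\qquad q(\cdot,0)=q_0,\qquad Bq(\cdot,t)=g(t),\qquad t\in[0,T].
\end{equation}
The conditions are \emph{multipoint} if, for some $0=\eta_0<\eta_1<\dots<\eta_m=1$ and vectors $b_l^r\in\C^n$,
\begin{equation}\label{multi}
Bu=\sum_{r=0}^m\sum_{l=0}^{n-1}b_l^r\,u^{(l)}(\eta_r).
\end{equation}

A \emph{solution} is a function in $C([0,T];C^n[0,1])\cap C^1([0,T];C[0,1])$ that satisfies~\eqref{problem}. Smooth data are \emph{compatible} if $g^{(l)}(0)=B(-L)^lq_0$ for all $l\geq0$, as is necessary for a smooth solution. The problem is \emph{well posed} if, for every $T>0$ and all smooth compatible data, it has exactly one solution.

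\subsubsection*{Notation}

The letters $C,c,N$ denote positive constants that may change from line to line. Throughout, $z=\rho^n$, and $z^{1/n}$ is the principal root.

Let $\theta_1,\dots,\theta_n$ be the roots of $a\theta^n=-1$; none is real. By the implicit function theorem, for $|\rho|$ greater than some $\rho_0\geq2$, the equation $\omega(\la)=-z$ has $n$ simple roots $\la_k(\rho)$, with $\la_k-\theta_k\rho$ bounded and holomorphic, including at infinity. We enlarge $\rho_0$ so that $|\la_j-\la_k|\geq c|\rho|$ for $j\neq k$. Set
\begin{equation}\label{Delta}
\sigma_k=\begin{cases}0&\Im\theta_k>0,\\1&\Im\theta_k<0,\end{cases}\qquad
\phi_k(x)=e^{i\la_k(x-\sigma_k)},\qquad
M(\rho)=(B\phi_1,\dots,B\phi_n),\qquad \Delta=\det M.
\end{equation}
Fix $z_0>\max(\rho_0^n,\,1-\inf_\R\Re\omega)$ and let $H=\{z^{1/n}:\Re z\geq z_0\}$. No $\la_k$ is real on the connected set $H$, so $\Im\la_k$ has the sign of $\Im\theta_k$ there.

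We always take $A\log2\geq z_0+1$. Increasing $A$ removes any given bounded set from $\Omega_A$, so (L) and (Z) need only be checked for large $|z|$.

Let $u_0,\dots,u_{n-1}$ solve $(z+L)u=0$ with $u_k^{(l)}(0)=\delta_{kl}$, and put $\chi(z)=\det(Bu_0,\dots,Bu_{n-1})$. The zeros of $\chi$ are the \emph{eigenvalues} of $-L$ under the condition $Bu=0$. The $u_k$ are entire in $z$. Gr\"onwall's inequality, applied to the vector $(u^{(l)}(1+|z|)^{-l/n})_{l<n}$, gives $\|u_k\|_{C^n}\leq C\exp(C|z|^{1/n})$. A change of basis gives
\begin{equation}\label{chi}
\Delta(\rho)=\chi(\rho^n)\,e^{-i\sum_k\sigma_k\la_k}\prod_{j<k}(i\la_k-i\la_j).
\end{equation}

\section{The Dirichlet-to-Neumann map and the solution representation}

\subsection{The generalised Dirichlet-to-Neumann map}

Write $\tilde g(z)=\int_0^Te^{-zt}g(t)\D t$, and define $\tilde q$ likewise. Any solution of~\eqref{problem} satisfies
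\begin{equation}\label{GR}
(z+L)\tilde q=q_0-e^{-zT}q(\cdot,T),\qquad B\tilde q=\tilde g.
\end{equation}
This takes the place of the global relation. To solve it we use the operator
\[
Ef(x)=\sum_{k=1}^n\frac{i}{\omega'(\la_k)}\int_{\sigma_k}^xe^{i\la_k(x-y)}f(y)\D y,\qquad f\in C[0,1].
\]

\begin{lem}\label{DtoN}
Let $|\rho|>\rho_0$.
\begin{enumerate}
\item[(a)] We have $(z+L)Ef=f$. If $\Delta(\rho)\neq0$, the unique solution of $(z+L)U=f$, $BU=h$ is
\begin{equation}\label{U}
U(z;f,h)=Ef+\sum_{k=1}^n\frac{\Delta_k}{\Delta}\phi_k,
\end{equation}
where $\Delta_k$ is the determinant of $M$ with column $k$ replaced by $h-BEf$.
\item[(b)] If $\rho$ is within distance $\ell$ of $H$, and $\|f\|_{C^0}+|h|\leq1$, then $\|\phi_k\|_{C^n}$, $\|Ef\|_{C^n}$, $|\Delta|$ and $\|\Delta U\|_{C^n}$ are all at most $|\rho|^Ne^{C\ell}$.
\item[(c)] For $\alpha\in\C^n$, we have $|\alpha|\leq C\|\sum_k\alpha_k\phi_k\|_{C^{n-1}}$.
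\end{enumerate}
\end{lem}

\begin{proof}
The sum $\sum_k\la_k^l/\omega'(\la_k)$ equals $0$ for $0\leq l\leq n-2$ and $1/a$ for $l=n-1$. Hence $(z+L)Ef=f$, and Cramer's rule gives~\eqref{U}.

For $y$ between $\sigma_k$ and $x$, we have $|e^{i\la_k(x-y)}|\leq1$ on $H$. As $\la_k=\theta_k\rho+\Oh(1)$, this modulus is at most $Ce^\ell$ within distance $\ell$ of $H$. Part (b) follows.

For (c), apply $\prod_{j\neq k}(-i\partial_x-\la_j)/(\la_k-\la_j)$ to the sum and evaluate at $x=\sigma_k$. The result is $\alpha_k$, and this operator has bounded coefficients.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{unique}
If $\chi\not\equiv0$, the only solution with zero data is $q=0$. If $\chi\equiv0$, there is a nonzero solution with zero data on every time interval.
\end{prop}

\begin{proof}
Let $q$ have zero data, and set $V=e^{zT}\tilde q$. By~\eqref{GR}, $(z+L)V=-q(\cdot,T)$ and $BV=0$. Write $V$ as the solution of this ODE with zero Cauchy data at $x=0$, plus a combination of the $u_k$. Gr\"onwall's inequality and Cramer's rule show that $\chi(z)V(x,z)$ is entire of order at most $1/n$, for each $x$.

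Suppose $\chi\not\equiv0$. Then the entire function $V(x,\cdot)$ is a quotient of entire functions of order at most $1/n$, so it has order at most $1/n<1$~\cite[chapter~I]{Lev}. But $V=\int_0^Te^{z(T-t)}q\D t$ is bounded for $\Re z\leq0$ and tends to $0$ as $z\to-\infty$. By the Phragm\'en--Lindel\"of and Liouville theorems, $V=0$. Hence $q=0$.

Suppose $\chi\equiv0$. Then the matrix $(Bu_0,\dots,Bu_{n-1})$ has a null vector $\alpha(z)\not\equiv0$ whose entries are constants or, up to sign, minors of maximal nonvanishing size. The function $u=\sum\alpha_ku_k$ satisfies $(z+L)u=0$, $Bu=0$ and $\|u\|_{C^n}\leq C\exp(C|z|^{1/n})$. Therefore
\[
q(x,t)=\int_{\Re z=1}e^{zt-z^{3/4}}u(x,z)\D z
\]
solves the PDE with $Bq=0$ for all $t\in\R$. It vanishes for $t\leq0$, as we see by moving the line to the right. It is not identically zero, because the Fourier transform is injective. Translate it in time so that its support begins at $t=0$.
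\end{proof}

\subsection{An effective solution representation}

Assume (L), and let $\Gamma$ be the boundary of $\Omega_A$, oriented upwards. By lemma~\ref{DtoN}, there is $N$ such that $\|U(z;f,h)\|_{C^n}\leq|z|^N(\|f\|_{C^0}+|h|)$ on $\Omega_A$. For an integer $K>AT+N+2$, and continuous $f:[0,1]\to\C$ and $\gamma:[0,T]\to\C^n$, define
\[
W[f,\gamma](x,t)=\frac1{2\pi i}\int_\Gamma\frac{e^{zt}}{z^K}\,U\big(z;f,\tilde\gamma(z)\big)(x)\D z.
\]

\begin{prop}\label{exist}
If (L) holds, the problem is well posed. For smooth compatible data, the solution is smooth and is given by
\begin{equation}\label{rep}
q=\sum_{l=0}^{K-1}\frac{t^l}{l!}(-L)^lq_0+W\big[(-L)^Kq_0,\,g^{(K)}\big].
\end{equation}
It satisfies $\sup_t\|q(\cdot,t)\|_{C^n}\leq C(\|q_0\|_{C^{nK}}+\|g\|_{C^K})$. Moreover, every solution, whether or not its data are smooth, equals $\partial_t^KW[q_0,g]$.
\end{prop}

\begin{proof}
On $\Gamma$ we have $|e^{zt}|\leq(2|z|)^{AT}$. So $W\in C^l([0,T];C^n[0,1])$ whenever $K>AT+N+l+1$, with norm at most $C(\|f\|_{C^0}+\|\gamma\|_{C^0})$. Closing the contour in $\Omega_A$ gives $W(\cdot,0)=0$.

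For $\tau\leq T$, deformation to a vertical line gives $\frac1{2\pi i}\int_\Gamma e^{z\tau}z^{-K}\D z=\tau_+^{K-1}/(K-1)!$. Hence
\begin{equation}\label{Weq}
(\partial_t+L)W=\frac{t^{K-1}}{(K-1)!}f,\qquad BW=\int_0^t\frac{(t-\tau)^{K-1}}{(K-1)!}\gamma(\tau)\D\tau.
\end{equation}
The operator $\partial_t+L$ maps the finite sum in~\eqref{rep} to $-t^{K-1}(-L)^Kq_0/(K-1)!$, so~\eqref{rep} solves the PDE. It equals $q_0$ at $t=0$. Compatibility and Taylor's formula give $Bq=g$.

By proposition~\ref{unique}, this solution is unique, hence independent of $K$. So $q\in C^\infty([0,T];C^n[0,1])$, and the PDE then gives smoothness in $x$.

Finally, the $K$-fold time integral of any solution satisfies~\eqref{Weq} with $f=q_0$ and $\gamma=g$, and vanishes at $t=0$. By uniqueness it equals $W[q_0,g]$.
\end{proof}

\begin{rmk}
Let $\hat f(\la)=\int_0^1e^{-i\la x}f(x)\D x$. On $\Gamma$, a residue calculation gives $2\pi Ef=\int_\R e^{i\la x}\hat f(\la)(z+\omega(\la))^{-1}\D\la$. Substituting $\la=\la_k$ in the $k$th term of~\eqref{U}, we obtain
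\begin{multline*}
2\pi W=\int_\R e^{i\la x}\hat f(\la)\int_0^t\frac{(t-\tau)^{K-1}}{(K-1)!}e^{-\omega(\la)\tau}\D\tau\D\la\\
+\sum_{k=1}^n\int_{\Gamma_k}e^{i\la(x-\sigma_k)-\omega(\la)t}\,\frac{i\omega'(\la)}{(-\omega(\la))^K}\frac{\Delta_k}{\Delta}\D\la,
\end{multline*}
where the image $\Gamma_k$ of $\Gamma$ lies in $\{\Re\omega<0\}$. This is a representation of the type in~\cite[theorem~1.1]{PS}, explicit for every $n$ and involving only the data.
\end{rmk}

\subsection{Necessity of the lower bound}

Let $\mathcal G$ be the Fr\'echet space of smooth $g:[0,1]\to\C^n$ vanishing to infinite order at $0$. Every such $g$ is compatible with $q_0=0$.

\begin{prop}\label{necess}
If (L) fails then, for all $g$ outside a meagre subset of $\mathcal G$, problem~\eqref{problem} with $q_0=0$ has no solution for any $T\in(0,1]$.
\end{prop}

\begin{proof}
It suffices to fix $T\in\{1,\frac12,\frac13,\dots\}$, to suppose that a nonmeagre set of $g$ admits solutions, and to deduce (L). The pairs $(q,g)$, with $g\in\mathcal G$ and $q$ a solution with data $(0,g)$, form a Fr\'echet space. By the open mapping theorem, its projection to $\mathcal G$ is onto and open. So there are $C,N$ such that every $g\in\mathcal G$ has a solution with $\sup_t\|q(\cdot,t)\|_{C^n}\leq C\|g\|_{C^N}$.

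Fix $\psi\in C_c^\infty(0,1)$ with $\int\psi=1$. Given a unit vector $v\in\C^n$ and $z\in\Omega_A$ with $\xi=\Re z\geq1/T$, take
\[
g(t)=\xi\,\psi(\xi t)\,e^{zt}v.
\]
Then $\tilde g(z)=v$ and $\|g\|_{C^N}\leq C|z|^{N+1}$. Let $q$ be a solution obeying the above bound, and put $f=-e^{-zT}q(\cdot,T)$. By~\eqref{GR},
\[
\tilde q=Ef+\sum_k\alpha_k\phi_k,\qquad M\alpha=v-BEf.
\]
By lemma~\ref{DtoN}(b), $\|Ef\|_{C^n}\leq|z|^{N'}e^{-T\Re z}$ for some $N'$. This is uniformly small on $\Omega_A$ when $A$ is large. Then $|M\alpha-v|\leq\frac12$, and lemma~\ref{DtoN}(c) gives $|\alpha|\leq C|z|^{N+1}$.

As $v$ is arbitrary, we may apply the same construction to the error and iterate. This shows that $M$ is onto, with $\|M^{-1}\|\leq2C|z|^{N+1}$. Since $|\Delta|\geq\|M^{-1}\|^{-n}$, (L) holds.
\end{proof}

Propositions~\ref{unique}, \ref{exist} and~\ref{necess} prove parts (a) and (b) of theorem~\ref{main}.

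\section{Multipoint conditions}

\subsection{The role of the endpoints}

Let $B$ be given by~\eqref{multi}, and put $b^r(\la)=\sum_l(i\la)^lb_l^r$. Then column $k$ of $M$ is $\sum_rb^r(\la_k)\phi_k(\eta_r)$. Let $r_k\in\{0,m\}$ be the index with $\eta_{r_k}=\sigma_k$. The \emph{endpoint determinant} is
\begin{equation}\label{delta}
\delta(\rho)=\det\big(b^{r_1}(\la_1),\dots,b^{r_n}(\la_n)\big).
\end{equation}
It is an algebraic function of $\rho$, and a polynomial if $\omega=a\la^n$. It involves neither the interior points nor their coefficients.

Expanding $\Delta$ by columns and collecting equal exponents, we obtain
\begin{equation}\label{exppoly}
\Delta(\rho)=\sum_{j=0}^JA_j(\rho)e^{i\gamma_j\rho},\qquad\gamma_0=0,
\end{equation}
where the $\gamma_j$ are distinct and the $A_j$ are meromorphic at infinity. Each $\gamma_j$ has the form $\sum_k\theta_k(x_k-\sigma_k)$ with $x_k\in\{\eta_0,\dots,\eta_m\}$. Its imaginary part is $\sum_k|\Im\theta_k||x_k-\sigma_k|$. Hence $A_0=\delta$, and $\Im\gamma_j>0$ for $j\geq1$.

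The next lemma, proved in appendix~A, turns the absence of zeros into a lower bound.

\begin{lem}\label{lower}
Let $F$ be any function of the form~\eqref{exppoly}, with distinct $\gamma_j$, with the $A_j$ meromorphic at infinity, and with $A_0\not\equiv0$. For each $N_0$ there is $N$ with the following property. If $|z|$ is large, $\Re z\geq1$, and $0<|F(\zeta^{1/n})|\leq|z|^{N_0}$ whenever $|\zeta-z|<1$, then $|F(z^{1/n})|\geq|z|^{-N}$.
\end{lem}

\begin{proof}[Proof of theorem~\ref{main}(c)]
Clearly (L) implies (Z). It also implies (E), because $\Delta=\delta+\Oh(e^{-c\rho})$ as $\rho\to+\infty$.

Conversely, assume (E) and (Z). For $A'$ large, every unit disc centred in $\Omega_{A'}$ lies in the region $\Omega_A$ of (Z). Lemmata~\ref{DtoN}(b) and~\ref{lower} then give (L) on $\Omega_{A'}$.

Finally, let $\Re a>0$, so that $n$ is even. If $\theta_k\rho$ is real and nonzero, then $z=-a(\theta_k\rho)^n$ has negative real part. Hence $|\Im(\theta_k\rho)|\geq c|\rho|$ on the closed sector $|\arg\rho|\leq\pi/2n$. So $\Delta=\delta+\Oh(e^{-c|\rho|})$ throughout that sector, and (E) implies (L).
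\end{proof}

\subsection{Example: the heat equation}

For $\omega=\la^2$, theorem~\ref{main} says that a multipoint problem is well posed if and only if
\[
\delta(\rho)=\det\big(b_0^0-\rho b_1^0,\ b_0^m+\rho b_1^m\big)\not\equiv0.
\]
This is the condition $\delta^+\not\equiv0$ of~\cite[lemma~5.2]{PS}. It is therefore necessary as well as sufficient, and no further decay hypothesis, such as that of~\cite[theorem~5.4]{PS}, is needed for well-posedness. For conditions~\eqref{three}, $\delta=\pm1$.

\section{The case $\omega=\pm i\la^n$: dispersive PDEs}

\subsection{A finite test}

In this section $\la_k=\theta_k\rho$ exactly. We consider families of configurations
\[
\eta_r-\eta_{r-1}=\sum_{p=1}^d\kappa_{rp}\nu_p,\qquad
\nu\in\mathcal N=\Big\{\nu\in(0,\infty)^d:\sum_{r,p}\kappa_{rp}\nu_p=1\Big\},
\]
where $(\kappa_{rp})$ is a fixed matrix of nonnegative integers with no zero row or column. If $d=1$, then $\mathcal N$ is a single point, and every rational configuration arises in this way. If $(\kappa_{rp})$ is the identity, then $\mathcal N$ consists of all configurations.

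Divide the sector $|\arg\rho|\leq\pi/2n$ into two halves, parametrised by
\[
\rho=se^{\mp i\pi/2n},\qquad0\leq\pm\arg s\leq\pi/2n.
\]
Then $\Re z=\pm\Im s^n$. Put $w_p=e^{\pm is\nu_p}$. There are two kinds of column in $M$.
\begin{itemize}
\item If $\theta_ke^{\mp i\pi/2n}$ is real, then $\phi_k(\eta_r)=e^{\pm is|\eta_r-\sigma_k|}$ is a monomial in $w=(w_1,\dots,w_d)$.
\item Otherwise $|\Im\la_k|\geq c|s|$ on the half sector, so $\phi_k(\eta_r)$ is exponentially small for $r\neq r_k$.
\end{itemize}
Delete the exponentially small terms from $M$. The determinant of what remains is a polynomial $P_\pm(s,w)$, independent of $\nu$, and
\begin{equation}\label{Ppm}
\Delta(\rho)=P_\pm(s,e^{\pm is\nu})+\Oh(e^{-c|s|}),\qquad P_\pm(s,0)=\delta(\rho).
\end{equation}

\begin{thm}\label{test}
Consider the condition
\begin{itemize}
\item[(S)] there is $C$ such that, for both signs and all large real $\xi$, $P_\pm(\xi,w)\neq0$ whenever $\max_p|w_p|\leq1-C\xi^{1-n}$.
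\end{itemize}
If (S) holds, the problem is well posed for every $\nu\in\mathcal N$. If (S) fails, it is ill posed for a residual set of $\nu\in\mathcal N$. In particular, a problem with rational interior points is well posed if and only if (S) holds with $d=1$.
\end{thm}

By the Tarski--Seidenberg theorem, (S) is equivalent to a finite Boolean combination of polynomial inequalities in the real and imaginary parts of the $b_l^r$. Replacing $P_-(s,w)$ by $\overline{P_-(\bar s,\bar w)}$ exchanges the signs, so we need only treat $P=P_+$. We write $s=\xi+iy$, where $0\leq y\leq\xi$, and note that
\begin{equation}\label{Rez}
\xi^{n-1}y\leq\Re z\leq C\xi^{n-1}y.
\end{equation}
The following lemma is proved in appendix~B.

\begin{lem}\label{generic}
Suppose that $\delta\not\equiv0$ and that (S) fails for $P$. There is $\varepsilon>0$ such that, for every $X$, the following subset of $\mathcal N$ is open and dense: the set of $\nu$ for which $P(s,e^{is\nu})$ has a zero with $\xi>X$ and $\frac14\xi^{1-n+\varepsilon}<y<\xi^{1/2}$.
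\end{lem}

\begin{proof}[Proof of theorem~\ref{test}]
Assume (S); in particular $P(s,0)\not\equiv0$. Let $D$ be the degree of $P$ in $w$. For $v$ in the closed unit polydisc and large $|s|$, write
\[
P(s,\tau v)=P(s,0)\prod_{j=1}^D(1-\beta_j\tau).
\]
The $\beta_j$ are the eigenvalues of a companion matrix that is holomorphic in $s$ and $\Oh(|s|^N)$, uniformly in $v$. So $u(s)=\log\max_j|\beta_j|$ is subharmonic~\cite[section~6.4]{Ran}, and $u\leq C\log|s|$. On the real axis, (S) gives $u(\xi)\leq C\xi^{1-n}$.

In the upper half disc with centre $\xi$ and radius $\xi/2$, the arc has harmonic measure $\Oh(y/\xi)$ at the point $\xi+iy$. Hence, uniformly in $v$,
\[
u(\xi+iy)\leq C\xi^{1-n}+Cy\,\xi^{-1}\log\xi.
\]
For $y\geq\xi/2$, this already follows from $u\leq C\log|s|$.

Now write $e^{is\nu}=\tau v$ with $\tau=\exp(-y\min_p\nu_p)$. For large $\xi$ we obtain $\log|\beta_j\tau|\leq C\xi^{1-n}-cy$. By~\eqref{Rez}, this is at most $-\xi^{1-n}$ once $\Re z$ exceeds a constant. Then $|1-\beta_j\tau|\geq\frac12\xi^{1-n}$ for each $j$, and~\eqref{Ppm} gives (L).

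Assume that (S) fails. If $\delta\equiv0$, every $\nu$ is ill posed. Otherwise, intersect the sets of lemma~\ref{generic} over integers $X$. For $\nu$ in this residual set, \eqref{Ppm} and~\eqref{Rez} give points $z\to\infty$ with $\Re z\geq c|z|^{\varepsilon/n}$ at which $\Delta$ is exponentially small. So (L) fails.
\end{proof}

\subsection{Example: two 3-point problems}

Take the Schr\"odinger equation with conditions~\eqref{three}, and $d=1$, $\nu=\frac12$. One of the polynomials $P_\pm$ is a nonzero constant. Up to sign, the other is
\[
\det\begin{pmatrix}1-c_0w&w^2-c_0w\\w^2-c_1w&1-c_1w\end{pmatrix}=(1-w^2)\big(1-(c_0+c_1)w+w^2\big).
\]
The roots of the last factor have product $1$. So the problem is well posed exactly when $c_0+c_1\in[-2,2]$.

Next take $n=3$ and prescribe $q(0,t)-c_0q(\eta,t)$, $q(1,t)$ and $q_x(1,t)$, as in~\cite[section~6.2]{PS} where $\eta=\frac12$. If $a=-i$, exactly one $\sigma_k$ is $0$, and its column reduces to $(1,0,0)^\top$. Both $P_\pm$ are then nonzero multiples of $s$, so the problem is well posed for all $c_0$ and $\eta$. If $a=i$, two columns of $\delta$ equal $(1,0,0)^\top$, so the problem is always ill posed.

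\subsection{A Diophantine example: a 4-point case for $n=3$}

The exceptional set allowed by theorem~\ref{test} cannot be removed. For $0<\eta<\frac12$ and $b>0$, consider $q_t+q_{xxx}=0$ with
\begin{equation}\label{four}
Bu=\begin{pmatrix}u(0)+u(1)\\u'(0)+u'(1)\\u''(0)+u''(1)-3[u''(\eta)+u''(1-\eta)]+3b[u(\eta)+u(1-\eta)]\end{pmatrix}.
\end{equation}
Let $\|\cdot\|$ denote the distance to the nearest integer, and put
\[
h=\eta(1-\eta),\qquad\kappa=\pi^{-2}\sqrt{bh/2},\qquad e_k=k\|k\eta\|,\qquad\Xi_k=k\sqrt{(\kappa^2-e_k^2)_+}\,.
\]

\begin{thm}\label{dio}
Problem~\eqref{four} is well posed if and only if there is $C$ such that
\begin{equation}\label{crit}
k\|k\eta\|\geq\kappa-C\Big(\frac{\log k}{k}\Big)^2\quad\text{for all integers }k\geq2.
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] It is well posed for some $b>0$ if and only if $\eta$ is badly approximable.
\item[(b)] For $b=1$, it is well posed for a dense set of $\eta$, but ill posed for almost every $\eta$ and for every rational $\eta$.
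\item[(c)] For suitable $\eta$ and $b$, it is well posed and has eigenvalues $z\to\infty$ with $\Re z\geq c\log|z|$.
\end{enumerate}
\end{thm}

By (b), no finite system of algebraic inequalities in the coefficients and the points can characterise well-posedness. By (c), the logarithm in (Z) cannot be replaced by any function of slower growth. The proof uses the next lemma, established in appendix~B.

\begin{lem}\label{zeros}
Let $\beta=1-2\eta$ and $f(\mu)=\cos\mu-(1+b/(4\mu^2))\cos\beta\mu$. Each large nonreal zero of $f$ with $\Re\mu>0$ satisfies, for some integer $k$,
\[
\mu=\pi k+\Oh(k^{-1}),\qquad k^2|\Im\mu|=\frac{\pi}{2h}\Xi_k+\Oh(1).
\]
Conversely, for each large $k$ with $\Xi_k>0$, some zero of $f$ satisfies these relations.
\end{lem}

\begin{proof}[Proof of theorem~\ref{dio}]
The coefficients are real, so it suffices to study eigenvalues with $\Im z\geq0$. Here $a=-i$. Take $\la=\la_1=e^{-i\pi/6}\rho$, so that $z=i\la^3$ and $\sigma_1=1$. For $0\leq\arg\rho\leq\pi/6$, columns $2$ and $3$ of $M$ equal $(1,i\la_k,-\la_k^2)^\top$ up to exponentially small terms. The first column is
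\[
(1+e^{-i\la})\,(1,i\la,-\la^2)^\top+3(\la^2+b)\big(e^{-i\la\eta}+e^{-i\la(1-\eta)}\big)(0,0,1)^\top.
\]
Since $(i\la_2-i\la)(i\la_3-i\la)=-3\la^2$, we find
\[
\Delta=F+\Oh(e^{-c|\rho|}),\qquad F=2Ve^{-i\la/2}f(\la/2),\qquad V=\prod_{j<k}(i\la_k-i\la_j).
\]
Both $\Delta$ and $F$ have the form~\eqref{exppoly} with $A_0=V$, and both are polynomially bounded on $H$. In particular, (E) holds.

At a zero of one of these functions, the other is exponentially small. By lemma~\ref{lower}, each large zero of either one, with $\Re z\geq z_0+1$ and $\Im z\geq0$, lies within distance $1$ in the $z$-plane of a zero of the other. The zeros of $f$ are symmetric under conjugation. By lemma~\ref{zeros}, those in the lower half plane give points $z=8i\mu^3$ with
\begin{equation}\label{eigs}
|z|\asymp k^3,\qquad\Re z=12\pi^3h^{-1}\Xi_k+\Oh(1).
\end{equation}
So (Z) holds if and only if $\Xi_k=\Oh(\log k)$, which is~\eqref{crit}.

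Part (a) follows, since badly approximable means $\liminf e_k>0$. For (b), rationals are not badly approximable, and neither is almost any real number. On the other hand, the numbers whose partial quotients are eventually all $1$ are dense, and they have $\liminf e_k=1/\sqrt5>\kappa$.

For (c) we use standard facts on continued fractions~\cite{Khi}. Let $\varphi=(1+\sqrt5)/2$ and
\[
\eta=[0;a_1,a_2,\dots]=[0;2,1^{N_1},2,1^{N_2},2,\dots],
\]
where $1^N$ is a block of $N$ ones. We take $N_j=2Q_j+1$, where $Q_j$ is the denominator of the convergent ending at the $j$th $2$. Choose $b$ so that $1/\kappa=2+2/\varphi$, which exceeds $3$.

If $k$ is the denominator of the $l$th convergent, with $l\geq1$, then
\[
1/e_k=[a_{l+1};a_{l+2},\dots]+[0;a_l,\dots,a_1]<4.
\]
By Legendre's theorem, any large $k$ with $e_k<\kappa$ is a multiple $jk'$ of such a denominator, with $e_k=j^2e_{k'}$. This forces $j=1$. It also forces $a_{l+1}=2$, since otherwise $1/e_k\leq3$.

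So let the convergent end with the block $1^{N_j}$. For odd $N$ and $x\in[2,3]$, the difference $[0;1^N,x]-1/\varphi$ is positive and of order $\varphi^{-2N}$. Therefore $1/e_k-1/\kappa\asymp\varphi^{-2N_j}$, while $k\asymp Q_j\varphi^{N_j}$. Thus $\Xi_k\asymp Q_j\asymp\log k$ for these $k$, and $\Xi_k=0$ for all other large $k$. Now apply~\eqref{eigs}.
\end{proof}

\section{Series representation}

We return to general $\omega$ and $B$, and assume (L). The resolvent $R(z)f=U(z;f,0)$ extends to a meromorphic function of $z\in\C$, with values in the bounded operators $C[0,1]\to C^n[0,1]$, and with poles at the eigenvalues. At an eigenvalue $z$, the residue of $e^{zt}R(z)q_0$ is $e^{zt}$ times a polynomial in $t$, whose coefficients are eigenfunctions and associated functions.

The resolvent may grow exponentially in the left half plane. The next lemma, proved in appendix~C, limits that growth.

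\begin{lem}\label{arcs}
For large integers $j$ there are radii $r_j\in[j,j+1]$ with the following property. If $|\rho|=r_j$, $|\arg\rho|\leq\pi/n$ and $\rho^n\notin\Omega_A$, then
\[
\log\|R(\rho^n)\|\leq C(1+\ell)\log j,\qquad\text{where }\ell=r_j\big(|\arg\rho|-\pi/2n\big)_+.
\]
\end{lem}

\begin{thm}\label{series}
Suppose that the problem is well posed, that $g=0$, and that $q_0$ is smooth and compatible. Then, for every $t>0$,
\[
q(\cdot,t)=\lim_{j\to\infty}S_j(t),\qquad S_j(t)=\sum_{|\zeta|<r_j^n}\operatorname*{Res}_{z=\zeta}\,e^{zt}R(z)q_0.
\]
The error in $C^n[0,1]$ decays faster than any power of $j$, uniformly for $t$ in compact subsets of $(0,T]$.
\end{thm}

\begin{proof}
Put $f=(-L)^Kq_0$. Since $B(-L)^lq_0=0$ for all $l$,
\[
R(z)q_0=\sum_{l=0}^{K-1}z^{-l-1}(-L)^lq_0+z^{-K}R(z)f.
\]
Multiply by $e^{zt}/2\pi i$ and integrate around $|z|=r_j^n$. The finite sum yields the finite sum in~\eqref{rep}. In the last term, deform the arc lying in $\Omega_A$ onto $\Gamma$. If $\Lambda_j$ denotes the rest of the circle, then
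\[
q(\cdot,t)-S_j(t)=\frac1{2\pi i}\bigg(\int_{\Gamma\cap\{|z|>r_j^n\}}-\int_{\Lambda_j}\bigg)\frac{e^{zt}}{z^K}R(z)f\D z.
\]
On $\Lambda_j$, either $\ell=0$ and $\Re z\leq C\log j$, or $\ell>0$ and
\[
\Re z=-r_j^n\sin(n\ell/r_j)\leq-\ell j^{n-1}.
\]
By lemma~\ref{arcs}, $|e^{zt}|\,\|R(z)\|\leq j^N$ on $\Lambda_j$ as soon as $tj^{n-1}\geq C\log j$, with $N$ independent of $K$. Both integrals are therefore $\Oh(j^{N'-nK})$, with $N'$ independent of $K$. As $K$ may be arbitrarily large, the theorem follows.
\end{proof}

\begin{rmk}
Theorem~\ref{series} applies to $q_t+q_{xxx}=0$ with $q(0,t)=q(1,t)=q_x(1,t)=0$. This is the standard example of a problem said to have no series solution; see~\cite{FP,Smi,ABS}. Its eigenfunction expansions can indeed diverge at $t=0$~\cite{Pap}. For $t>0$, the decay of $e^{zt}$ overcomes the growth of the resolvent.

Letting $t\to0$, we also see that every well-posed multipoint problem has a system of eigenfunctions and associated functions that is complete in $L^2(0,1)$. Indeed, smooth functions vanishing near all the $\eta_r$ are compatible and dense.
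\end{rmk}

\section{Conclusions}

We have characterised well-posedness for arbitrary nonlocal conditions and symbols, and represented every solution of a well-posed problem in terms of its data. For multipoint conditions, the criterion is algebraic for all parabolic equations, and for monomial dispersive equations at rational or generic points. Theorem~\ref{dio} shows that, in general, it is necessarily arithmetic.

Our notion of well-posedness permits a finite loss of derivatives, and we have not determined the least such loss. The series representation is proved only for homogeneous conditions and positive times.

\appendix
\section{Appendix: Proof of Lemma~\ref{lower}}

We first show, by induction on $J$, that for large $|\rho|$,
\begin{equation}\label{jet}
\max_{0\leq l\leq J}|F^{(l)}(\rho)|\geq c|A_0(\rho)|.
\end{equation}
This is trivial for $J=0$. For $J\geq1$ we may assume $A_J\not\equiv0$. Put $F_1=F'-(i\gamma_J+A_J'/A_J)F$. This has the same form as $F$, but without the last term, and with $A_0$ replaced by $-i\gamma_JA_0(1+\Oh(1/\rho))$. Since $A_J'/A_J$ and its derivatives are bounded at infinity,
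\[
\max_{l\leq J-1}|F_1^{(l)}|\leq C\max_{l\leq J}|F^{(l)}|.
\]
Thus~\eqref{jet} follows from the inductive hypothesis.

Let $\rho=z^{1/n}$ and $r=|\rho|^{1-n}/2n$. The $n$th power map sends the disc of radius $r$ about $\rho$ into the unit disc about $z$. By~\eqref{jet} and Cauchy's inequalities, there is $\rho'$ with $|\rho'-\rho|=r/2$ and
\[
|F(\rho')|\geq cr^J|A_0(\rho)|\geq|z|^{-N_1},
\]
where $N_1$ depends only on $F$. The function $\log(|z|^{N_0}/|F|)$ is nonnegative and harmonic in the disc of radius $r$. By Harnack's inequality, its value at $\rho$ is at most three times its value at $\rho'$, hence at most $3(N_0+N_1)\log|z|$. \qed

\section{Appendix: Proofs of Lemma~\ref{generic} and Lemma~\ref{zeros}}

\begin{proof}[Proof of lemma~\ref{generic}]
The function $P(s,e^{is\nu})$ is entire in $s$, continuous in $\nu$, and not identically zero. So the set is open by Hurwitz's theorem. For density, fix a small open ball $O$ with closure in $\mathcal N$.

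\emph{Step 1: a zero in a polydisc.} Let $\varrho(\xi)$ be the minimum of $1$ and the values $\max_p|w_p|$ over the zeros $w$ of $P(\xi,\cdot)$. The semialgebraic function $\xi^{n-1}(1-\varrho(\xi))$ is unbounded at infinity. So it eventually exceeds $\xi^\varepsilon$, for some rational $\varepsilon\in(0,1)$. Put $y_0=\frac12\xi^{1-n+\varepsilon}$.

Choose a semialgebraic $w(\xi)$ with $P(\xi,w(\xi))=0$ and $|w_p(\xi)|\leq1-2y_0$. For large $\xi$ it is a convergent Puiseux series in $1/\xi$. It therefore continues to complex $s$, with $P(s,w(s))=0$ and $w'(s)=\Oh(1/s)$. Consequently
\[
|w_p(\xi+iy_0)|\leq1-y_0\leq e^{-y_0\nu_p}.
\]
So $P(\xi+iy,\cdot)$ has a zero in the polydisc $\Pi(y)=\{w:|w_p|\leq e^{-y\nu_p}\text{ for all }p\}$ when $y=y_0$. It has none when $y=\xi^{1/2}$, for $\nu\in O$ and large $\xi$, because it is then exponentially close to $\delta$ on $\Pi(y)$. Let $y_*=y_*(\nu,\xi)$ be the largest $y\in[y_0,\xi^{1/2}]$ for which there is such a zero. Then $y_*<\xi^{1/2}$.

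\emph{Step 2: a zero on the torus.} Let $w\in\Pi(y_*)$ be a zero of $P(\xi+iy_*,\cdot)$, and suppose $|w_p|<e^{-y_*\nu_p}$. For $y$ slightly above $y_*$, consider $P(\xi+iy,(e^{-(y-y_*)\nu_j}w_j)_j)$ as a function of $w_p$ alone. It has no zero with $|w_p|\leq e^{-y_*\nu_p}$. By Hurwitz's theorem, its limit as $y\downarrow y_*$ vanishes identically. So we may move $w_p$ to the boundary circle. Repeating this for each $p$, we obtain $\vartheta\in[0,2\pi]^d$ with
\begin{equation}\label{torus}
P\big(\xi+iy_*,\,e^{i\vartheta-y_*\nu}\big)=0.
\end{equation}

\emph{Step 3: matching the phases.} The function $y_*$ and relation~\eqref{torus} are definable in the real field with the exponential and restricted analytic functions, which is o-minimal~\cite{DMi}. In such a structure, a definable family of nonempty sets has a definable selection, and a definable map is continuous on each cell of some finite cylindrical cell decomposition~\cite[chapters~3 and~6]{Dri}. Select $\vartheta(\nu,\xi)$ definably, and decompose with $\xi$ as the last coordinate. Take the uppermost cell over an open cell of $O$, and shrink its base. We find a nonempty open $O'\subset O$ and $\xi_1>X$ such that $\vartheta$ is continuous on $O'\times(\xi_1,\infty)$.

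The map $(\nu,\xi)\mapsto\xi\nu$ is a homeomorphism of $O'\times(\xi_1,\infty)$ onto an open truncated cone in $\R^d$. That cone contains a cube $2\pi j+[0,2\pi]^d$ with $j\in\mathbb Z^d$. The map $\xi\nu\mapsto2\pi j+\vartheta(\nu,\xi)$ sends the cube continuously into itself, so it has a fixed point by Brouwer's theorem. At that point, \eqref{torus} reads $P(s,e^{is\nu})=0$, with $s=\xi+iy_*$ and $\nu\in O$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{zeros}]
We have
\[
-f(\mu)=2\sin(\eta\mu)\sin((1-\eta)\mu)+\frac{b}{4\mu^2}\cos\beta\mu.
\]
Let $\mu=x+iy$ be a large zero with $x>0$ and $y\neq0$. Then
\[
\sinh(\eta|y|)\sinh((1-\eta)|y|)\leq C|\mu|^{-2}\cosh y,
\]
so $y=\Oh(1/x)$. As $f$ is real on $\R$, the real and imaginary parts of Taylor's formula give $f(x)=\Oh(y^2)$ and $f'(x)=\Oh(y^2)$. Thus
\[
\cos x=\cos\beta x+\Oh(x^{-2}),\qquad\sin x=\beta\sin\beta x+\Oh(x^{-2}).
\]
Squaring and adding gives $\sin\beta x=\Oh(1/x)$. Hence $\sin x=\Oh(1/x)$, and $x=\pi k+\Oh(1/k)$ for an integer $k$. Now $|\sin\eta x|$ and $|\sin(1-\eta)x|$ differ by $\Oh(1/k)$, and their product is $\Oh(k^{-2})$. So both are $\Oh(1/k)$, and $e_k=\Oh(1)$.

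Write $\mu=\pi k+\zeta/k$ and $k\eta=j+e/k$, with $j$ an integer and $|e|=e_k$. Uniformly for bounded $\zeta$ and $e$,
\begin{align*}
(-1)^{k+1}k^2f(\mu)&=2(\eta\zeta+\pi e)\big((1-\eta)\zeta-\pi e\big)+\frac{b}{4\pi^2}+\Oh(k^{-2})\\
&=2h\bigg[\Big(\zeta+\frac{\pi\beta e}{2h}\Big)^2+\frac{\pi^2}{4h^2}(\kappa^2-e^2)\bigg]+\Oh(k^{-2}),
\end{align*}
where we used $\beta^2+4h=1$. The roots $\zeta_\pm$ of the quadratic satisfy $|\Im\zeta_\pm|=\pi\Xi_k/2hk$. Every bounded zero $\zeta$ lies within $\Oh(1/k)$ of one of them, which proves the first claim.

Conversely, let $\Xi_k>0$, so that $|e|<\kappa$. One of the circles about $\zeta_+$ with radii $C/k$ and $3C/k$ stays at distance at least $C/k$ from $\zeta_-$. For large $C$, Rouch\'e's theorem gives a zero inside that circle.
\end{proof}

\section{Appendix: Proof of Lemma~\ref{arcs}}

We use the following minimum modulus theorem~\cite[chapter~I, theorem~11]{Lev}. Let $G$ be holomorphic for $|w|\leq2eD$, with $G(0)=1$, and let $0<\varepsilon\leq3e/2$. Then, for $|w|\leq D$ outside discs whose radii sum to at most $4\varepsilon D$,
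\[
\log|G(w)|\geq-\Big(2+\log\frac{3e}{2\varepsilon}\Big)\log\max_{|w'|=2eD}|G(w')|.
\]

The function $G(\rho)=\chi(\rho^n)\exp(-i\rho\sum_k\sigma_k\theta_k)$ is entire. By~\eqref{chi}, $|G|\asymp|\rho|^{-n(n-1)/2}|\Delta|$ for $|\rho|>\rho_0$. Let $\rho_\pm\in H$ be the two points with $|\rho_\pm|=j$ and $\rho_\pm^n\in\Gamma$. Their arguments are $\pm\pi/2n+\Oh(j^{-n}\log j)$.

By (L), $\log|G(\rho_\pm)|\geq-C\log j$. By lemma~\ref{DtoN}(b), $\log|G|\leq C(\log j+D)$ on the disc $|\rho-\rho_\pm|\leq2eD$, for every $D\geq1$. Apply the theorem to $G(\rho_\pm+w)/G(\rho_\pm)$, with $D=1,2,4,\dots$ and $\varepsilon=1/(40D^2)$. Outside the exceptional discs, we obtain
\begin{equation}\label{minmod}
\log|G(\rho)|\geq-C(\log j+D)\log2D\qquad\text{for }|\rho-\rho_\pm|\leq D.
\end{equation}
The diameters of all the exceptional discs, over all $D$ and both signs, sum to at most $4/5$. So some circle $|\rho|=r_j$, with $r_j\in[j,j+1]$, misses them all.

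Let $\rho$ be as in the lemma. If $\ell=0$, then $\rho^n\notin\Omega_A$ forces $|\arg\rho|=\pi/2n+\Oh(j^{-n}\log j)$. So, in all cases, $|\rho-\rho_\pm|\leq\ell+2$ for one choice of sign. Take a power of two $D$ with $\ell+2\leq D\leq2(\ell+2)$. As $\ell\leq j$, inequality~\eqref{minmod} gives
\[
\log|\Delta(\rho)|\geq-C(1+\ell)\log j.
\]
Lemma~\ref{DtoN}(b) completes the proof. \qed

\end{document}
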